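# Precoloring extension with demands on paths: one parameter suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We must extend a precoloring of $p$ vertices of an $n$-vertex path so that equal colors are more than $d$ apart and each of $c$ colors is used a prescribed number of times. Das, Opler and Valla proved that this problem is fixed-parameter tractable in $c+d+p$, and left its complexity for $d=1$ open. We prove that it is fixed-parameter tractable in $p$ alone and has a polynomial kernel. We also solve it in time $n^{O(d)}$ for arbitrary $c$ and $p$, which settles the open problem. This exponent is optimal under the Exponential Time Hypothesis.

## 1. Introduction

A *linear forest* is a disjoint union of paths. Given $d\ge1$, a coloring of $G$ is *valid* if distinct vertices at distance at most $d$ have different colors. Equivalently, it is a proper coloring of the power $G^d$. We write $[j]=\{1,\dots,j\}$.

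**Distance Precoloring Extension with Demands (DPED).** The input is a linear forest $G$ on $n$ vertices, an integer $d\geq 1$, a set of $c$ colors, a precoloring of $p$ vertices, and an integer demand $\eta(a)\ge0$ for each color $a$. A *solution* is a valid coloring that extends the precoloring and uses each color $a$ on exactly $\eta(a)$ other vertices. The question is whether a solution exists.

### Previous results

Das, Opler and Valla [3] introduced DPED. To my knowledge, their two exact algorithms are the best known for general precolorings of a path. They run in time

$$O(n)+2^{O(d(c+p)^2\log(c+p))}(\log n)^{O(1)}\qquad\text{and}\qquad c^{O(d)}n^{c+1}.$$

For unbounded $c$, they give a greedy algorithm when only the two ends of the path are precolored, and otherwise an approximation with additive error $O(pd^2)$. They also give NP-hardness, and W[1]-hardness in $c+d$. They pose the case $d=1$ as an open problem.

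Closely related problems are hard already for ordinary proper colorings. List coloring with demands is NP-complete on paths [4], and precolored equitable coloring is NP-complete on trees [1].

### New results

Let $s\le p$ be the number of distinct colors in the precoloring. Arithmetic on $O(\log n)$-bit integers has unit cost.

**Theorem 1.** For arbitrary $c$ and $d$, DPED can be decided in time
$$O(n+c)+2^{O(sp\log(p+1))},$$
and hence in time $O(n+c)+2^{O(p^2\log(p+1))}$. A solution can be constructed in additional polynomial time. Moreover, DPED has a kernel of size polynomial in $p$.

This removes both $c$ and $d$ from the parameter in the fixed-parameter theorem of [3].

**Theorem 2.** For arbitrary $p$, DPED can be solved in time $O(c)+n^{O(\min(c,d))}$. In particular, it is polynomial for every fixed $d$. For $d=1$ it reduces to one maximum-flow computation.

**Theorem 3.** Unless the Exponential Time Hypothesis (ETH) fails, DPED on a single path has no $f(c+d)\,n^{o(c+d)}$-time algorithm, for any function $f$.

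The reduction for Theorem 3 also gives independent proofs of the two hardness results of [3] mentioned above. Together, these results classify all parameterizations by nonempty subsets of $\{c,d,p\}$. The problem is fixed-parameter tractable if the subset contains $p$. Otherwise it is W[1]-hard and in XP.

**Preprocessing.** In time $O(n+c)$ we check that the precoloring is valid and that the demands sum to $n-p$. We discard colors that are neither precolored nor demanded. We may then assume $c,d\le n$.

## 2. Known facts about unit interval graphs

The *type* of a coloring is the nonincreasing sequence of its class sizes, padded with zeros. For partitions $\mu,\lambda$ of the same integer, $\mu$ *dominates* $\lambda$ if $\mu_1+\dots+\mu_j\ge\lambda_1+\dots+\lambda_j$ for all $j$. We use two standard facts [9, §I.1].

- **(D1)** $\mu$ dominates $\lambda$ if and only if $\sum_a\min(\mu_a,t)\le\sum_a\min(\lambda_a,t)$ for all $t\geq1$.
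- **(D2)** If $\mu$ dominates $\lambda$, then $\lambda$ is obtained from $\mu$ by repeatedly moving one unit from a part to a part that is smaller by at least two.

An *umbrella graph* is a graph with a vertex order such that $u<v<w$ and $uw\in E$ imply $uv,vw\in E$. These are the unit interval graphs, and they include all induced subgraphs of $G^d$.

Let $\omega_t(H)$ be the largest size of a union of $t$ cliques of $H$. Every proper coloring of type $\mu$ satisfies
$$\omega_t(H)\le\sum_a\min(\mu_a,t).\tag{1}$$
Call the coloring *tight* if equality holds for all $t\ge1$. A tight coloring has $\omega_1(H)$ nonempty classes. By (1) and (D1), its type dominates the type of every proper coloring of $H$.

The next lemma is essentially known; see [10] for greedy colorings and [11, 12] for the exchange argument. Its proof uses **Greene's theorem** [6]: if $\alpha_j$ and $\omega_t$ are the largest sizes of a union of $j$ chains and of $t$ antichains in a finite poset, then $(\alpha_j-\alpha_{j-1})_{j\geq1}$ and $(\omega_t-\omega_{t-1})_{t\geq1}$ are conjugate partitions.

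**Lemma 4.** Let $H$ be an umbrella graph.

(a) $H$ has a tight coloring.

(b) From a proper coloring whose type dominates $\lambda$, a proper coloring of type $\lambda$ can be computed in polynomial time.

*Proof.* (a) Color the vertices in order, each with the least available positive integer. Fix $j$. A vertex of color greater than $j$, together with its earlier neighbors, forms an interval of the order. This interval is a clique containing each of the colors $1,\dots,j$.

Take this clique for the last vertex of color greater than $j$, and repeat on the vertices preceding the clique. We obtain disjoint cliques that cover all vertices of color greater than $j$. A union of $j$ independent sets meets each of them in at most $j$ vertices. So the first $j$ color classes form a largest such union.

Orienting the non-edges along the order gives a poset whose chains are the independent sets and whose antichains are the cliques. Greene's theorem now gives equality in (1).

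(b) The earlier neighbors of a vertex form a clique, and so do its later neighbors. Hence any two color classes induce a disjoint union of paths and even cycles. If one class is larger, some component has exactly one more vertex from that class. Swapping the two colors on this component performs a move of (D2).

At each step, choose a move after which the type still dominates $\lambda$. Each move decreases $\sum_a\mu_a^2$, so there are polynomially many steps. ∎

## 3. Two structural lemmas

Put $k=d+1$. Write a path with $qk+r$ vertices, $0\le r<k$, row by row in an array with $k$ columns. Rows $1,\dots,q$ are full. Row $q+1$ has $r$ vertices and may be empty. A coloring is valid if and only if both of the following hold:

- **(R1)** The colors in each row are distinct.
- **(R2)** If a color occurs in column $j$ of one row and in column $j'$ of the next row, then $j\le j'$.

### 3.1 Filling a gap

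Consider an *upper* and a *lower* row, each already colored with distinct colors. Either may be partial or empty. A color is *backward* if it occurs in both rows, and its column in the upper row is larger than its column in the lower row.

**Lemma 5.** Suppose that $t\ge1$ uncolored full rows lie between the upper and the lower row, and let $Z$ be the set of backward colors. Let $(x_a)$ be nonnegative integers. The $t$ rows can be colored so that (R1) and (R2) hold and each color $a$ is used $x_a$ times if and only if
$$\sum_a x_a=tk,\qquad x_a\le t\ \text{ for all }a,\qquad x_a\le t-1\ \text{ for }a\in Z.$$

*Proof.* Necessity is immediate from (R1) and (R2).

For sufficiency, list the colors with their multiplicities, equal colors consecutively, and deal the list cyclically into $K_1,\dots,K_t$. Each $K_i$ consists of $k$ distinct colors, and no backward color belongs to all of them.

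We show by induction on $t$ that any sets with these two properties can be arranged as the $t$ rows. For $t=0$ the hypothesis says that no color is backward, which is (R2).

Let $t\ge1$. For $a\in K_1$, define:

- $l_a$ is the column of $a$ in the upper row if it occurs there, and $l_a=1$ otherwise;
- $r_a$ is the column of $a$ in the lower row if it occurs there and belongs to all of $K_2,\dots,K_t$, and $r_a=k$ otherwise.

The hypothesis gives $l_a\le r_a$. We claim that each interval $[u,v]\subseteq[k]$ contains $[l_a,r_a]$ for at most $v-u+1$ colors $a$. If $u>1$, the values $l_a$ of these colors are distinct. If $v<k$, their values $r_a$ are distinct. If $[u,v]=[1,k]$, the claim follows from $|K_1|=k$.

A union of intervals is a disjoint union of maximal intervals, so Hall's condition holds. We can therefore assign distinct columns to the colors of $K_1$, placing each $a$ within $[l_a,r_a]$.

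This row satisfies (R2) with the upper row. Regard it as the new upper row. By the choice of $r_a$, no color that is now backward belongs to all of $K_2,\dots,K_t$. Induction finishes the proof. ∎

### 3.2 Making almost all columns monochromatic

Let $\Sigma$ be the set of the $s$ colors in the precoloring. Call these colors *special*, and the other input colors *ordinary*.

Let $P$ be a component of $G$ with $qk+r$ vertices, $p_P$ of them precolored. Cut the sequence of columns just before and just after each column containing a precolored vertex, and also after column $r$. The resulting intervals of columns are the *bands*. At most $p_P$ bands are single columns containing precolored vertices, and there are at most $p_P+2$ other bands.

In a band of width $w$, call the first $\min(s,w)$ columns *core* and the rest *plain*. Let $\kappa=\kappa_P$ be the number of core columns. All precolored vertices lie in core columns. If $p_P\ge1$, then
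$$1\le\kappa\le p_P+(p_P+2)s\le4sp_P.\tag{2}$$

**Lemma 6.** Let $\gamma$ be a valid coloring of $P$ extending the precoloring. There is a valid extension $\gamma^*$, using special colors and $k$ auxiliary colors (some possibly unused), such that:

1. each special color is used equally often in $\gamma$ and $\gamma^*$;
2. the type of the auxiliary classes of $\gamma^*$ dominates the type of the ordinary classes of $\gamma$;
3. the $k-\kappa$ plain columns are the entire classes of $k-\kappa$ of the auxiliary colors.

*Proof.* Let $m$ be the number of bands. A *cell* is a nonempty intersection of a row with a band. Because of the cut after column $r$, each cell has the full width of its band.

Number the cells consecutively along the path. Define a graph $Q$ on $V(P)$ by joining distinct vertices whose cell numbers differ by less than $m$. Thus two vertices are adjacent if they lie in the same row, or if they lie in consecutive rows and the lower one is in a strictly earlier band.

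The graph $Q$ is an umbrella graph and a subgraph of $P^d$. Permuting the vertices within a cell is an automorphism of $Q$. Such permutations fix the precolored vertices, whose cells are singletons.

*Step 1: move the special colors into the core.* The coloring $\gamma$ is proper on $Q$, and a cell of width $w$ contains at most $\min(s,w)$ specially colored vertices. Permute within cells so that all these vertices lie in core columns. Let $S$ be the resulting set of specially colored vertices. Put $H=Q-S$, and let $H_0$ be the subgraph of $H$ induced by the core columns. The ordinary classes, with their sizes unchanged, properly color $H$.

*Step 2: recolor $H$.* Take a tight coloring of $H_0$. Each column is independent in $Q$, so this coloring uses $\omega_1(H_0)\le\kappa$ colors. Give each plain column a new color of its own. We claim that the resulting coloring of $H$ is tight.

For $t\ge q+1$, the rows cover $H$ by at most $t$ cliques, so both sides of (1) equal $|V(H)|$.

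Let $1\le t\le q$. Call $m$ consecutive cells a *window*. Each window is a clique of $Q$, and each clique lies in a window. Choose a union $X$ of $t$ cliques of $H_0$ with $|X|=\omega_t(H_0)$. Cover $X$ by $t$ windows whose union contains as many cells as possible.

These windows are pairwise disjoint. Otherwise, some maximal interval of their union is formed by $t'$ windows and has fewer than $t'm$ cells. There are at least $qm\ge t'm$ cells in total, so this interval can be extended by one cell and still be covered by $t'$ windows. This contradicts maximality.

Each window contains exactly one vertex of each plain column. Hence
$$\omega_t(H)\ge\omega_t(H_0)+t(k-\kappa).$$
Every plain column has at least $q\ge t$ vertices, so the right side is exactly the right side of (1) for our coloring. This proves the claim.

Together with the colors on $S$, we now have a proper coloring of $Q$ with properties 1–3.

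*Step 3: restore validity.* Process rows $2,3,\dots$ in order. In each cell, permute the colors so that every color that also occurs in the cell directly above gets the same column as it has there. The coloring remains proper on $Q$. Class sizes, plain columns and precolored vertices are unchanged.

Condition (R1) holds because rows are cliques of $Q$. Suppose a color occurs in two consecutive rows. By properness on $Q$, its lower occurrence is in the same band or a later one. If it is in the same band, it is now in the same column. So (R2) holds. ∎

## 4. Proof of Theorem 1

### 4.1 Ranked colorings

For $a\in\Sigma$, let $n_a$ be $\eta(a)$ plus the number of vertices precolored $a$. For $A\subseteq\Sigma$, put $n(A)=\sum_{a\in A}n_a$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the ordinary demands, padded with zeros. Define
$$\Lambda_j=\lambda_1+\dots+\lambda_j\quad(0\le j<k),\qquad\Lambda_k=\sum_i\lambda_i=n-n(\Sigma).$$

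Name the auxiliary colors $1,\dots,k$ and call them *ranks*. A *ranked coloring* is a valid extension of the precoloring, with colors in $\Sigma\cup[k]$, such that:

- each $a\in\Sigma$ is used exactly $n_a$ times;
- for each $j\in[k]$, the ranks $1,\dots,j$ together are used at least $\Lambda_j$ times.

Call a component *marked* if it contains a precolored vertex. In a marked component, a plain column is *long* if it has $q+1$ vertices and *short* if it has $q$. Let $\ell$ be the number of long plain columns. For $0\le e\le\kappa$, the *$e$-layout* allocates the ranks in increasing order as follows:

1. the first $\ell$ ranks go to the long plain columns;
2. the next $e$ ranks are *core ranks*;
3. the next $k-\kappa-\ell$ ranks go to the short plain columns;
4. the last $\kappa-e$ ranks are also core ranks.

A coloring *follows* this layout if each plain column is colored with its rank and the core uses only special colors and core ranks.

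**Lemma 7.** If there is a solution, then there is a ranked coloring that follows some layout on each marked component. Conversely, any ranked coloring can be converted into a solution in polynomial time.

*Proof.* Given a solution, apply Lemma 6 to every component, marked or not. In each component, name the auxiliary classes $1,\dots,k$ in nonincreasing order of size. No class has more than $q+1$ vertices. So in a marked component, ties can be broken to give the $e$-layout, where $e$ counts the auxiliary classes of size $q+1$ in the core.

By property 2, in each component the ranks $1,\dots,j$ cover at least as many vertices as any $j$ ordinary colors did. Summing over the components gives the bound $\Lambda_j$ for $j<k$. The bound for $j=k$ follows from property 1.

Conversely, let $S$ be the set of specially colored vertices in a ranked coloring. The ranks properly color $G^d-S$ with a type that dominates $\lambda$. Apply Lemma 4(b), and give each resulting class an ordinary color whose demand is its size. ∎

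### 4.2 Plans and an exact criterion

The core columns of a marked component $P$ form an array of width $\kappa$. A coloring that follows a layout is valid exactly when this array satisfies (R1) and (R2).

The *anchor rows* are row $q+1$, even if it is empty, and the rows containing precolored vertices. A *gap* is a maximal nonempty run of other rows. There are at most $p_P+1$ anchor rows and at most $p_P+1$ gaps.

A *plan* for $P$ consists of a value $e$ and a coloring of the core vertices of the anchor rows by special colors and core ranks. This coloring must extend the precoloring, satisfy (R1), and satisfy (R2) for adjacent anchor rows.

Given a plan, let $f_a$ be the number of times it uses color $a$. For a gap $g$, let $t_g$ be its number of rows, and let $Z_g$ be the set of backward colors of its two bounding core rows. For a gap at the top of the array, the upper row is empty.

For $J\subseteq\Sigma\cup[k]$, let $J^\circ$ consist of the special colors and core ranks in $J$. Let $\mathrm{pl}(J)$ be the number of vertices in plain columns whose ranks lie in $J$. Define
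$$\rho_P(J)=\mathrm{pl}(J)+\sum_{a\in J^\circ}f_a+\sum_g\min\bigl(t_g\kappa,\ t_g|J^\circ|-|Z_g\cap J^\circ|\bigr).\tag{3}$$
For the unmarked components, with sizes written as $q_Pk+r_P$, define
$$\rho_0(i)=\sum_{P\text{ unmarked}}\bigl(q_P\min(i,k)+\min(i,r_P)\bigr).$$

**Lemma 8.** Fix a plan for each marked component. These plans extend to a ranked coloring following their layouts if and only if
$$\rho_0(|A|+j)+\sum_{P\text{ marked}}\rho_P(A\cup[j])\ \ge\ n(A)+\Lambda_j\tag{4}$$
for all $A\subseteq\Sigma$ and $0\le j\le k$.

*Proof.* Partition the vertices into *bins*, each with a capacity for every color.

- A vertex whose color is fixed by a plan or its layout is a bin of size 1. It has capacity 1 for that color and 0 for the others.
- The core of a gap $g$ is a bin of size $t_g\kappa$. Its capacity is $t_g-1$ for colors in $Z_g$, $t_g$ for the other special colors and core ranks, and 0 otherwise.
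- The full rows of an unmarked component form a bin of size $q_Pk$, with capacity $q_P$ for every color. Its last row is a bin of size $r_P$, with capacity 1 for every color.

By Lemma 5, color counts for the bins come from a valid extension of the plans and layouts exactly when they fill every bin and respect its capacities. For a gap, apply the lemma with width $\kappa$. For an unmarked component, arrange the last row arbitrarily and apply the lemma with an empty upper row.

Build a network with the following arcs:

- from the source to each bin, with capacity the size of the bin;
- from each bin to each color, with the capacity given above;
- from each $a\in\Sigma$ to the sink, with capacity $n_a$;
- from rank $j$ to the sink, with capacity $\Lambda_j-\Lambda_{j-1}$;
- from rank $j$ to rank $j+1$, for $j<k$, with infinite capacity.

A flow of value $n$ saturates all source and sink arcs. Its value on the arc from rank $j$ to rank $j+1$ is the amount sent from the bins to ranks $1,\dots,j$, minus $\Lambda_j$. So integral flows of value $n$ correspond exactly to the color counts of the required ranked colorings.

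In a finite cut, the colors on the sink side form a set $J=A\cup[j]$. For fixed $J$, the cheapest cut has capacity
$$n-n(A)-\Lambda_j+\sum_{\text{bins}}\min(\text{size},\ \text{total capacity for }J).$$
The last sum is the left side of (4). The max-flow min-cut theorem completes the proof. ∎

By Lemmas 7 and 8, a solution exists if and only if some choice of plans satisfies (4).

### 4.3 Few plans need to be considered

Fix a marked component $P$ and a plan. Let $L$ consist of $\Sigma$ and the last $\min(s,\kappa)$ core ranks, so $|L|\le2s$. Let $z_a$ be the number of gaps $g$ with $a\in Z_g$. The *signature* of the plan consists of:

- the value $e$;
- the pair $(f_a,z_a)$ for each special color and each core rank $a$;
- the pair $(|Z_g|,\,Z_g\cap L)$ for each gap $g$.

The signature determines $\rho_P(J)$ for every set $J=A\cup[j]$. There are two cases.

If $|J^\circ|\le\kappa$, each minimum in (3) equals its second argument. The sum over the gaps is then $|J^\circ|\sum_gt_g-\sum_{a\in J^\circ}z_a$.

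If $|J^\circ|>\kappa$, the core ranks in $J^\circ$ form an initial segment of more than $\kappa-s$ core ranks. So every special color or core rank outside $J^\circ$ lies in $L$, and
$$|Z_g\cap J^\circ|=|Z_g|-|(Z_g\cap L)\setminus J^\circ|.$$

By (2), the number of signatures is at most
$$(\kappa+1)\,(p_P+2)^{2(\kappa+s)}\,\bigl((\kappa+1)4^s\bigr)^{p_P+1}=2^{O(sp_P\log(p+1))}.$$

We find one plan for each attainable signature by dynamic programming. For each $e$, process the anchor rows from top to bottom. A state consists of the signature accumulated so far and the coloring of the core of the current anchor row. This determines which colorings of the next anchor row are allowed and how each changes the signature.

The core of a row has at most $(\kappa+s)^\kappa$ colorings. So the dynamic program also takes time $2^{O(sp_P\log(p+1))}$. Since $\sum_Pp_P=p$, there are $2^{O(sp\log(p+1))}$ combinations of the retained plans.

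### 4.4 Few values of $j$ need to be tested

Testing (4) for every combination already proves fixed-parameter tractability. To obtain the additive running time and the kernel, we restrict $j$ to $p^{O(1)}$ values.

Call a rank *critical* if it lies in $(\ell,\ell+\kappa]\cup(k-\kappa,k]$ for some marked component. By (2), at most $8sp$ ranks are critical. Split $\{0,\dots,k\}$ into intervals by starting a new interval at each critical rank.

Let $I$ be one of these intervals. For each marked component, the elements of $I$ after the first lie either all in $[1,\ell]$ or all in $(\ell+\kappa,k-\kappa]$. In the first case they belong to long plain columns in every layout. In the second case they belong to short plain columns in every layout.

Hence $\sum_P\rho_P(A\cup[j])$ is an affine function of $j\in I$, and its slope $\sigma_I$ depends neither on $A$ nor on the plans. For each $i\in\{0,\dots,s\}$, choose a value $j\in I$ that minimizes
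$$\rho_0(i+j)+\sigma_Ij-\Lambda_j.\tag{5}$$
For $|A|=i$, inequality (4) at this value implies (4) on all of $I$. Let $T$ be the set of all chosen values. Then $|T|\le(s+1)(8sp+1)$, and it suffices to test (4) for $A\subseteq\Sigma$ and $j\in T$.

The functions $\rho_0$ and $\Lambda$ can be tabulated in time $O(n)$ by counting sort and prefix sums. Each changes slope only $O(\sqrt n)$ times, because positive integers with sum at most $n$ take $O(\sqrt n)$ distinct values. A minimum of (5) occurs at a slope change or at an endpoint of $I$. So $T$ can be found in time
$$O(n)+p^{O(1)}\sqrt n\le O(n)+p^{O(1)}.$$

Each combination of plans is then tested in time $2^sp^{O(1)}$. This gives the stated running time. From a successful combination, a maximum flow, Lemma 5 and Lemma 7 produce a solution in polynomial time.

### 4.5 The kernel

If $\log_2n\ge p^3$, the algorithm runs in polynomial time, and we output a constant-size equivalent instance.

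Otherwise, consider the remaining question: do some plans satisfy (4) for all $A\subseteq\Sigma$ and $j\in T$? It is specified by:

- $k$ and the numbers $n_a$;
- for each marked component, $q$, $\ell$, the indices of its anchor rows, and the cores of these rows written out with their precoloring;
- the set $T$, and the values $\Lambda_j$ and $\rho_0(i+j)$ for $j\in T$ and $0\le i\le s$.

These are $p^{O(1)}$ integers of $O(\log n)=O(p^3)$ bits each.

This question is in NP, with the plans as certificate. The verifier checks that the listed values $\rho_0(i+j)$ are concave in $i$, as they always are for our data. For fixed $j$, the left side of (4) minus the right side is then a submodular function of $A$. Indeed, each term is modular, or a concave function of a nonnegative modular function. A submodular function can be minimized in polynomial time [7], so the verifier can check all $A$.

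DPED is NP-hard (Section 6). So the question reduces in polynomial time to an equivalent DPED instance of size $p^{O(1)}$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We prove a more general statement about ordinary proper colorings.

**Theorem 9.** Let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$, where $\Delta\ge1$, given with a tree decomposition of width $w$. Precoloring extension with demands on $H$, with $c$ colors, can be solved in time $O(c)+(\Delta+1)^{O(w)}n^{O(\Delta)}$.

Preprocess as before. Let $U$ be the set of vertices that are not precolored. For $v\in U$, let $F(v)$ be the set of colors of its precolored neighbors. Number the colors of positive demand $1,\dots,c'$ so that $\eta(1)\ge\dots\ge\eta(c')$, and put $h=4\Delta$.

Suppose first that $c'>h$, and put $m=\eta(h)\ge1$. For $B\subseteq[c']$, call the maximal intervals of $[c']\setminus B$ the *groups* of $B$. A *certificate* is a triple $(B,\varphi,R)$ with these properties:

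- **(C1)** $[h]\subseteq B\subseteq[c']$ and $|B|<2h$. In particular, there are at most $h$ groups.
- **(C2)** $\varphi$ properly extends the precoloring to a subset of $U$. On $U$ it uses each $a\in B$ exactly $\eta(a)$ times, and it uses no other color.
- **(C3)** $R\subseteq U$ consists of exactly $m$ vertices of each $\varphi$-color in $[h]$.
- **(C4)** For each group $\Gamma$, at most $\Delta m$ vertices $u\in R$ satisfy $F(u)\cap\Gamma\ne\emptyset$.

The set $R$ is a reservoir for exchanges. Condition (C4) uses only $O(\Delta)$ counts to guarantee that every color outside $B$ is allowed on most of $R$.

**Lemma 10.** A solution exists if and only if a certificate exists. A certificate can be converted into a solution in polynomial time.

*Proof.* Given a solution, let $R$ consist of any $m$ vertices of $U$ of each color in $[h]$. Give color $a$ the weight $|\{u\in R:a\in F(u)\}|$. The total weight is at most $\Delta hm$.

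Start with $B=[h]$ and scan the colors $h+1,\dots,c'$, maintaining a current group. Add the next color to the group if the group's weight stays at most $\Delta m$. Otherwise, put that color into $B$ and start a new empty group.

Each insertion into $B$, together with the group it closes, accounts for weight more than $\Delta m$. So there are fewer than $h$ insertions, and (C1) and (C4) hold. Obtain $\varphi$ by uncoloring the vertices of $U$ whose colors are outside $B$.

Conversely, take a certificate. Extend $\varphi$ greedily as long as some uncolored vertex can properly receive a color with unmet demand.

Suppose an uncolored vertex remains. Every color with unmet demand occurs on one of its neighbors, so there are at most $\Delta$ such colors. They lie outside $B$, so each has demand at most $m$. Since the demands sum to $|U|$, at most $\Delta m$ vertices remain uncolored.

We color these vertices one at a time. Let $v$ be uncolored and let $a$ have unmet demand. Exclude from $R$:

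1. the vertices recolored in earlier steps, of which there are fewer than $\Delta m$;
2. the vertices whose $\varphi$-color currently occurs on a neighbor of $v$, at most $\Delta m$ by (C3);
3. the vertices $u$ with $a\in F(u)$, at most $\Delta m$ by (C4);
4. the neighbors of vertices of $U$ currently colored $a$, at most $\Delta m$ because $\eta(a)\le m$.

Since $|R|=4\Delta m$, some $u\in R$ is not excluded. Give $v$ the color $\varphi(u)$ and recolor $u$ with $a$. The coloring stays proper, the count of $a$ rises by one, and all other counts are unchanged. After at most $\Delta m$ steps we have a solution. ∎

*Proof of Theorem 9.* Try all $n^{O(\Delta)}$ sets $B$ satisfying (C1). A pair $(\varphi,R)$ labels each vertex of $U$ by a color of $B$ or a blank, together with a bit for membership in $R$. There are $O(\Delta)$ labels.

Conditions (C2)–(C4) consist of constraints on single vertices, constraints on edges, and constraints on $O(\Delta)$ counters. Each vertex contributes 0 or 1 to each counter, depending only on that vertex and its label.

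Use dynamic programming on a nice tree decomposition. For each node and each labeling of its bag, store the attainable counter vectors of the already forgotten vertices. An introduce node checks the local constraints. A forget node adds the forgotten vertex's contribution. A join node adds pairs of vectors with the same bag labeling. There are $(\Delta+1)^{O(w+1)}$ bag labelings and $n^{O(\Delta)}$ vectors, which gives the claimed time.

If $c'\le h$, run the same dynamic program with $B=[c']$, imposing only (C2). ∎

The graph $G^d$ has maximum degree at most $2d$, and it has a path decomposition of width at most $d$ whose bags consist of consecutive vertices. So Theorem 9 solves DPED in time $n^{O(d)}$.

If $d>c$, we may first replace $d$ by $c$. For both values, a component with more than $c$ vertices has no valid coloring, and any other component must receive pairwise distinct colors. This gives the bound $n^{O(\min(c,d))}$.

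### The case $d=1$

Call the components left after deleting the precolored vertices *segments*. Consider a segment with $\ell$ vertices, and let $\varepsilon_a$ be the number of its precolored neighbors of color $a$. We claim that nonnegative counts $(x_a)$ with sum $\ell$ can be realized on it if and only if
$$2x_a+\varepsilon_a\le\ell+1\quad\text{for all }a.\tag{6}$$

For necessity, consider the $\ell+1$ spaces before, between and after the vertices of the segment. An occurrence of $a$ in the segment touches two spaces, and a neighbor precolored $a$ touches one. No space is touched twice by the same color.

For sufficiency, use induction on $\ell$. For $\ell=0$, condition (6) says that the two neighbors, if both exist, have different colors. Let $\ell\ge1$, and let $b$ be the color of the left neighbor, if there is one.

The left sides of (6) sum to at most $2\ell+2$. So at most two colors attain equality. If two do, both neighbors exist and $b$ is one of the two colors.

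If some color $a\ne b$ attains equality, choose it; then $2x_a\ge\ell>0$. Otherwise choose any $a\ne b$ with $x_a>0$, which is possible because $x_b\le\ell/2$. Color the first vertex with $a$. The left side of (6) drops by one for both $a$ and $b$, so (6) holds for the remaining $\ell-1$ vertices. This proves the claim.

Thus the case $d=1$ is a transportation problem. Color $a$ supplies $\eta(a)$ units, each segment requires its length $\ell$, and the arc between them has capacity $\lfloor(\ell+1-\varepsilon_a)/2\rfloor$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

In **Multidimensional Subset Sum** we are given vectors $y_1,\dots,y_m,\tau\in\mathbb N^D$ in unary, and we ask whether some subfamily of the $y_i$ sums to $\tau$. This problem is W[1]-hard in $D$ [5]. Write $|y|$ for the coordinate sum. We may assume $m\ge1$ and $|\tau|\le\sum_i|y_i|$.

We follow the route of [3]: reduce to list coloring with demands, then simulate the lists by precolored vertices. The item gadget needs a change. The analysis in the appendix of the arXiv version of [3] assumes that a maximum independent set of an even path is one of its two parity classes, which fails for $\{v_1,v_4\}$ in a four-vertex path. The color $\pi$ below excludes such intermediate choices.

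### The list instance

Use the colors $1,\dots,D,\alpha,\beta,\star,\pi,\sigma,\sigma'$. A *pair* $\langle u,v\rangle$ consists of two consecutive vertices with lists $\{\alpha,u\}$ and $\{\alpha,v\}$.

The gadget for a vector $y$ starts with $\langle\star,\pi\rangle$, continues with $y(z)$ copies of $\langle\star,z\rangle$ for each $z\in[D]$, and ends with $\langle\pi,\star\rangle$. Insert $\langle\beta,\beta\rangle$ between every two consecutive pairs of this sequence. The gadget then has $2|y|+3$ pairs.

Join the gadgets into one path, with a *separator* between consecutive gadgets and at both ends. A separator consists of two vertices with list $\{\sigma,\sigma'\}$. The demands are
$$\eta(\alpha)=\sum_i(2|y_i|+3),\qquad\eta(\beta)=\sum_i(|y_i|+1),\qquad\eta(\star)=\eta(\beta)-|\tau|,$$
$$\eta(\pi)=m,\qquad\eta(\sigma)=\eta(\sigma')=m+1,\qquad\eta(z)=\tau(z)\quad(z\in[D]).$$

Consider a proper list coloring that meets the demands. The demand of $\alpha$ equals the number of pairs, so every pair contains exactly one $\alpha$. If a pair has $\alpha$ on its second vertex, so does the next pair of the gadget. Hence in each gadget, an initial run of pairs has $\alpha$ first and the remaining pairs have $\alpha$ second.

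If both kinds of pair occur, the gadget uses $\pi$ twice. Otherwise it uses $\pi$ once. Since $\eta(\pi)=m$, every gadget has only one kind.

A gadget with $\alpha$ always first uses each $z\in[D]$ exactly $y(z)$ times. A gadget with $\alpha$ always second uses none of these colors. So the gadgets of the first kind correspond to a subfamily with sum $\tau$.

Conversely, given such a subfamily, put $\alpha$ first in its gadgets and second in all other gadgets, and color each separator $\sigma\sigma'$. This coloring is proper and meets all demands.

The lists have one further property: *for each color $z$, every maximal run of vertices whose lists omit $z$ has length at least two.* For $z\in\{\alpha,\beta,\sigma,\sigma'\}$, the runs are unions of whole pairs and separators. Every other color is omitted on all separators and all pairs $\langle\beta,\beta\rangle$, and each vertex lies in or next to one of these.

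### Simulating the lists

Renumber the colors $1,\dots,t$, where $t=D+6$, and put $d=2t+1$. Place the vertices $x_1,x_2,\dots$ of the list instance at positions $1,d+1,2d+1,\dots$ of a new path. Call the $2t$ positions between $x_i$ and $x_{i+1}$ *block $i$*. They are within distance $d$ of $x_i$ and $x_{i+1}$, and of no other $x_j$.

For each color $z$ and each maximal run $x_i,\dots,x_j$ omitting $z$, precolor with $z$:

- position $2z-1$ of each of the blocks $i,i+2,i+4,\dots$ with index less than $j$;
- position $2z$ of block $j-1$, if $j-i$ is even.

Since $j>i$, this forbids $z$ exactly on the run. Two occurrences of $z$ in consecutive blocks are at distance $d+1$, and all other occurrences are farther apart.

Precolor every remaining block position with one of $d+1$ new colors of demand zero, chosen by its position on the path modulo $d+1$. The precoloring is valid.

Two vertices $x_i,x_j$ conflict exactly when $|i-j|=1$. So the DPED instance is equivalent to the subset sum instance. It satisfies
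$$c+d=\Theta(D),\qquad n=O\Bigl(D\bigl(m+\sum_i|y_i|\bigr)\Bigr).$$
In particular, DPED on a path is W[1]-hard in $c+d$.

### The ETH bound

By ETH and the sparsification lemma [8], there is a $\delta>0$ such that 3-SAT cannot be solved in time $O(2^{\delta N})$, where $N$ is the number of variables plus clauses.

Use the textbook subset sum encoding (compare [2]), with one coordinate for each variable and each clause. Each literal gives a 0/1 vector marking its variable and the clauses containing it. Each clause gives two copies of its unit vector. The target is 1 in the variable coordinates and 3 in the clause coordinates. It is attainable exactly when the formula is satisfiable.

In each coordinate, all $2N$ vectors together sum to at most 5. Split the coordinates into $D\le N$ groups of at most $\lceil N/D\rceil$ coordinates, and read each group as a number in base 6. No carries occur, so this gives an equivalent $D$-dimensional instance. Our reduction turns it into a DPED instance with
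$$c+d=\Theta(D),\qquad n\le N^{O(1)}\,6^{\lceil N/D\rceil}.$$

Taking $D=N$ proves NP-hardness. If DPED had an $f(c+d)n^{o(c+d)}$-time algorithm, a sufficiently large constant $D$ would give an $O(2^{\delta N})$-time algorithm for 3-SAT. This proves Theorem 3. ∎
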